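\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathbb I}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\mv}{\mathcal V}
\newcommand{\ml}{\mathcal L}
\newcommand{\mr}{\mathcal R}
\newcommand{\mb}{\mathcal B}
\newcommand{\dv}{\nabla\cdot}

\title[Pressureless Euler/Navier--Stokes equations with large data]{Global weak solutions with large data for the pressureless Euler/isentropic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

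\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the pressureless Euler equations coupled by a drag force to the isentropic compressible Navier--Stokes equations on $\T^3$, with $\gamma>3/2$. We construct global finite-energy weak solutions for data of any size: the particle data are continuous with positive density, and the fluid data have finite energy. The particle density stays continuous and positive, so that no $\delta$-shock appears, and the fluid is a Lions--Feireisl solution. The energy inequality holds with the full viscous and drag dissipation. It is exact for a dense set of initial particle velocities, and for all data it holds up to an arbitrarily small constant. Some of these solutions align as time tends to infinity, with no assumption of smallness or of uniform bounds on the densities. The proof solves the particle equations by convex integration, continuously and causally in a fluid velocity of which only the $L^2_tH^1_x$ norm is known.
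\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the existence and the large-time behavior of large solutions to the two-phase system
\begin{equation}\label{sys}
\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\qquad (x,t)\in\T^3\times\R_+,\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)=-\rho(u-v),\\
&\pa_tq+\dv(qv)=0,\\
&\pa_t(qv)+\dv(qv\otimes v)+\nabla q^\gamma-\mu\Delta v-(\mu+\lambda)\nabla\dv v=\rho(u-v),
\end{aligned}
\end{equation}
where $\T^3=\R^3/\Z^3$ and, throughout,
\[
\gamma>\tfrac32,\qquad \mu>0,\qquad \lambda+2\mu>0.
\]
The pair $(\rho,u)$ is the density and velocity of a cloud of particles, and $(q,v)$ is that of the surrounding gas. We write $m=\rho u$ and $j=qv$, and prescribe
\begin{equation}\label{ini}
(\rho,m,q,j)|_{t=0}=(\rho_0,\rho_0u_0,q_0,j_0).
\end{equation}

Choi and Kwon \cite{CK} obtained \eqref{sys} as the mono-kinetic closure of the Vlasov/compressible Navier--Stokes equations. Since a pressureless gas tends to form $\delta$-shocks, they asked whether the coupled system has global solutions free of such singularities, and how these behave for large times. For small smooth data they constructed a global classical solution whose two velocities align exponentially fast.

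We first recall what has been done since. Global well-posedness in critical spaces and the large-friction limit are studied in \cite{LSZ}. For an incompressible carrier fluid, global strong solutions and their decay are obtained in \cite{CJ,HTZ,Lem}, and Danchin \cite{Dan} allows a large bounded particle density. See \cite{BEH} for the multiphase extension. All these global results require small velocities. For large data, global weak solutions are known for the kinetic models \cite{BDGM,MV}, where a bound on the distribution function prevents concentration. No such bound exists for mono-kinetic distributions. To our knowledge, no existence theorem for general large data is available for \eqref{sys} in more than one dimension. Even for the Vlasov models, the three-dimensional alignment results that we know of assume smallness or uniform bounds on a density; see \cite{HMM,CS} and the references there.

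For inviscid systems, weak solutions with large data can be produced by the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1}. It gives solutions for all data with an initial jump of the energy \cite{Wie}, and admissible solutions for dense sets of data \cite{SW,CVY}. The works closest to ours are Feireisl's abstract Euler system \cite{Fei} and its application to pressureless gases with friction and nonlocal forces \cite{CFGS}. There the force has to be a continuous function of the momentum. In \eqref{sys} the force contains a weak solution of the three-dimensional compressible Navier--Stokes equations, which is not known to be unique, bounded, or stable under changes of the momentum $m$. Convex integration has also been applied to the Vlasov/incompressible Navier--Stokes system \cite{Li}, but it is applied to the fluid, and the solutions need not satisfy any energy inequality.

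In the present work the fluid stays in the energy class. To state the results, we set
\[
K:=\frac12\int\rho|u|^2,\qquad F:=\int\Big(\frac{|j|^2}{2q}+\frac{q^\gamma-1}{\gamma-1}\Big),\qquad E:=K+F,
\]
\[
D_v:=\mu\int|\nabla v|^2+(\mu+\lambda)\int|\dv v|^2,\qquad D:=D_v+\int\rho|u-v|^2 .
\]
Integrals without a domain are over $\T^3$, and $\langle g\rangle:=\int g$. Where $q=0$, the quotient $|j|^2/q$ is $0$ if $j=0$ and $\infty$ otherwise. The values on the data \eqref{ini} are $K_0,F_0,E_0$. We abbreviate $L^a(0,T;X)$ to $L^aX$, and $C_w$ denotes weak continuity. The data will satisfy
\begin{align}
&\rho_0\in C(\T^3),\quad \min\rho_0>0,\quad u_0\in C(\T^3;\R^3),\label{H1}\\
&q_0\in L^\gamma(\T^3),\quad q_0\ge0,\quad \langle q_0\rangle=1,\quad F_0<\infty.\label{H2}
\end{align}
With $\rho_c:=\langle\rho_0\rangle$ and $U:=\langle\rho_0u_0+j_0\rangle/(1+\rho_c)$, the distance from the aligned state is measured by
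\[
\ml(t):=\frac12\int\rho|u-U|^2+\int\frac{|j-qU|^2}{2q}+\int\frac{q^\gamma-1-\gamma(q-1)}{\gamma-1}.
\]
Conservation of the masses and of the total momentum gives $\ml=E-\frac12(1+\rho_c)|U|^2$.

\begin{definition}\label{def:weak}
A weak solution of \eqref{sys}--\eqref{ini} on $[0,T]$ consists of
\begin{gather*}
0<\rho\in C([0,T]\times\T^3),\qquad m=\rho u\in C_w([0,T];L^2),\qquad v\in L^2(0,T;H^1),\\
0\le q\in C_w([0,T];L^\gamma)\cap C([0,T];L^1),\qquad j\in C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}),
\end{gather*}
with $j=qv$ a.e., which satisfy \eqref{ini}, solve \eqref{sys} in distributions, solve $\eqref{sys}_3$ also in the renormalized sense, and obey
\begin{equation}\label{EF}
F(t)+\int_s^tD_v\le F(s)+\int_s^t\!\!\int(m-\rho v)\cdot v
\end{equation}
for $s=0$ and a.e.\ $s>0$, and all $t\in[s,T]$. A global weak solution is a weak solution on every $[0,T]$.
\end{definition}

\begin{theorem}\label{thm:main}
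Let the data satisfy \eqref{H1}--\eqref{H2}, and let $\e>0$.

(i) There are infinitely many global weak solutions of \eqref{sys}--\eqref{ini} such that
\begin{align}
E(t)+\int_0^tD&\le E_0+\e&&\text{for all }t\ge0,\label{EI}\\
E(t)+\int_s^tD&\le E(s)&&\text{for a.e. }s>0\text{ and all }t\ge s.\label{EI2}
\end{align}

(ii) There is a global weak solution which satisfies \eqref{EI} and
\[
\ml(t)\to0\quad\text{as }t\to\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:dense}
Fix $\rho_0,q_0,j_0$ as in \eqref{H1}--\eqref{H2}. There is a dense set of $u_0\in L^2(\T^3;\R^3)$ for which both assertions of Theorem \ref{thm:main} hold with $\e=0$.
\end{theorem}

\begin{remark}
A classical solution on $[0,T_0]$ with $\rho>0$, however close to blow-up, can be continued by Theorem \ref{thm:main}(ii) to a global weak solution that aligns. If $\int_0^{T_0}D>0$, we may use $\e\int_0^{T_0}D$ in place of $\e$. Then $E(t)+(1-\e)\int_0^tD\le E_0$ for all $t\ge0$.
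\end{remark}

\begin{remark}
We do not know whether $\e=0$ is possible for every datum. The particle velocity of our solutions is only square integrable, so the theorems say nothing about the persistence of classical regularity. Alignment is proved for suitably constructed solutions, and without a rate. Their energy may have upward jumps, whose total size is at most $\e$ in Theorem \ref{thm:main}(ii).
\end{remark}

We briefly describe the proof. Since the response of the fluid cannot be predicted, we solve the particle equations for all $v$ in a ball of $L^2H^1$ at once. The solution is continuous in $v$ for the weak topology, and at time $t$ it depends only on the past of $v$. A time delay then couples it to the Navier--Stokes equations, with no need for uniqueness. Non-anticipating convex integration is borrowed from the stochastic setting \cite{BFH}; causal mollification is also used in \cite{Li}.

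The main difficulty is to find a continuous subsolution with almost no excess energy. There is no pressure to absorb errors, so every stress has to be positive semidefinite. Moreover, errors have to be small at each time, although $v$ is only square integrable in time. We let most of the mass follow a kinetic equation driven by a filtered velocity. The rest of the drag is absorbed by a thin, almost uniform population of particles.

The alignment estimate of \cite{CK} uses an upper bound on $\rho$ that is uniform in time, which we do not have. Indeed, a very small dense cloud feels little drag. We therefore add a weak noise to the kinetic equation. On a time interval of length $\tau$ the noise costs an energy $O(\tau^6)$, while it forces a dissipation of order $\tau^5$ unless the velocities are nearly aligned.

The paper is arranged as follows. Section \ref{sec:loc} constructs solutions on time intervals of length at most one, for data of any size. Section \ref{sec:large} contains the estimates behind the alignment. Section \ref{sec:glob} proves Theorems \ref{thm:main} and \ref{thm:dense}. The subsolutions and the oscillatory perturbations are constructed in Appendices \ref{app:sub} and \ref{app:osc}.

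\section{Local existence of weak solutions}\label{sec:loc}
The goal of this section is the following result. The state that it reaches at time $T$ again satisfies \eqref{H1}--\eqref{H2}.

\begin{theorem}\label{thm:loc}
Assume \eqref{H1}--\eqref{H2}, and let $0<T\le1$ and $K_*>K_0$.

(i) There is a weak solution on $[0,T]$ such that $u(T)$ is continuous, $K(T)<K(T-)$, and
\begin{equation}\label{EK}
K(t)+\int_0^t\!\!\int\rho(u-v)\cdot u=K_*\qquad\text{for }0<t<T.
\end{equation}

(ii) There is $\tilde u_0\in L^2$ with $\frac12\int\rho_0|\tilde u_0|^2=K_*$ and $\int\rho_0|\tilde u_0-u_0|^2\le3(K_*-K_0)$ such that (i) holds with initial velocity $\tilde u_0$.
\end{theorem}

We write $Q=[0,T]\times\T^3$ and $j_c=\langle j\rangle$. The operator $\Delta^{-1}$ acts on the mean-free part of a function, and
\[
\mr g:=\nabla\Delta^{-1}g+(\nabla\Delta^{-1}g)^T-(\dv\Delta^{-1}g)\Id .
\]
Thus $\mr g$ is symmetric, $\dv\mr g=g-\langle g\rangle$, and $\mr:L^p\to W^{1,p}$ is bounded for $1<p<\infty$. Since $j_c-\langle v\rangle=\int q(v-\langle v\rangle)$ and $\|\dv v\|_{L^2}\le\|\nabla v\|_{L^2}$, we have
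\begin{equation}\label{poin}
\|v-j_c\|_{H^1}\le C\|q\|_{L^\gamma}\|\nabla v\|_{L^2},\qquad |j_c|^2\le2F,\qquad D_v\ge\min\{\mu,2\mu+\lambda\}\|\nabla v\|_{L^2}^2 .
\end{equation}
Hence we can fix $r_0$ such that, for $t_1\le1$,
\begin{equation}\label{r0}
\sup_{t\le t_1}\Big(F(t)+\int_0^tD_v\Big)\le F_0+K_*+1\quad\Longrightarrow\quad\|v\|_{L^2(0,t_1;H^1)}\le r_0 .
\end{equation}

\subsection{Subsolutions for a given fluid velocity}
Let $\mv$ be the closed ball of radius $r_0$ in $L^2(0,T;H^1)$ with the weak topology. It is compact and metrizable. We call $g=g[v](t,x)$ \emph{adapted} if it is continuous on $\mv\times Q$ and \emph{causal}, in the sense that $g[v](t,\cdot)$ depends only on $v|_{(0,t)}$. By compactness, an adapted function is bounded and equicontinuous uniformly in $v$, and a positive one has a uniform positive lower bound. If $g$ is adapted, so is $\int_0^t\int g\cdot v$.

\begin{definition}
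An \emph{adapted subsolution} is a triple $(\rho,m,R)$ with the following properties. The fields $\rho>0$ and $m$ are adapted. The stress is $R=\sum_{l\ge0}R^l$, where each $R^l$ is an adapted symmetric positive semidefinite matrix field, $R^0$ is positive definite, and $\sum_l\sup_{v,t}\|R^l\|_{L^1}<\infty$. Finally, for each $v\in\mv$,
\begin{equation}\label{sub1}
\pa_t\rho+\dv m=0,\qquad \pa_tm+\dv\Big(\frac{m\otimes m}\rho+R\Big)=\rho v-m
\end{equation}
in distributions, and for $t\in[0,T]$,
\begin{equation}\label{sub2}
k(t)+2\int_0^tk-\int_0^t\!\!\int m\cdot v=K_*,\qquad\text{where } k:=\frac12\int\Big(\frac{|m|^2}\rho+\operatorname{tr}R\Big).
\end{equation}
\end{definition}

For $R=0$ these are $\eqref{sys}_1$, $\eqref{sys}_2$ and \eqref{EK}.

We construct subsolutions from a kinetic model. Given $b\in L^2(0,T;C^1)$, $z=(x,\xi)\in\T^3\times\R^3$, $s\ge0$ and a Brownian motion $B$ in $\R^3$, let
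\begin{equation}\label{sde}
dX=V\,dt,\qquad dV=(b(t,X)-V)\,dt+s\,dB,\qquad (X,V)(0)=z,
\end{equation}
and define the dissipation along these trajectories by
\[
d_b(z,s):=\mathbb E\int_0^T|b(t,X)-V|^2\,dt .
\]
Let $\psi_1,\dots,\psi_N$ be a continuous partition of unity on $\T^3$, let $s_1,\dots,s_N\ge0$, and put $H:=\frac32\sum_is_i^2\int\psi_i\rho_0$. The noise is needed only in Section \ref{sec:large}. For Theorem \ref{thm:loc} we take $N=1$ and $s_1=0$. Fix an even continuous probability density $\phi$ supported in the unit ball. For small $\eta,\vartheta>0$ set
\begin{equation}\label{f0}
f_0^i(x,\xi):=\psi_i(x)(\rho_0(x)-\eta)\,\vartheta^{-3}\phi\Big(\frac{\xi-u^\eta(x)}\vartheta\Big),\qquad u^\eta:=\frac{\rho_0u_0}{\rho_0-\eta}.
\end{equation}

\begin{proposition}\label{prop:sub}
Let $K_*>K_0+4HT$ and $\delta>0$. There are $\eta,\vartheta\in(0,\delta)$ and an adapted subsolution with $(\rho,m)(0)=(\rho_0,\rho_0u_0)$ for which the following holds. For each $v\in\mv$ there is $b\in L^2(0,T;C^1)$ with
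\begin{equation}\label{bprop}
\langle b\rangle=\langle v\rangle,\qquad\|\nabla b\|_{L^2(Q)}\le2\|\nabla v\|_{L^2(Q)},
\end{equation}
and
\begin{equation}\label{comp}
\sum_i\int_{\T^3\times\R^3} d_b(z,s_i)f_0^i(z)\,dz\le2\int_0^T\Big(2k-2\int m\cdot v+\int\rho|v|^2\Big)dt+\delta .
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:sub}.
\end{proof}

\subsection{Removal of the stress}
The next lemma replaces a stress of rank one by an oscillation of the momentum.

\begin{lemma}\label{lem:osc}
Let the scalars $\rho>0$, $a$ and the vector fields $m,g_1,\dots,g_n$ be adapted. Let $\zeta\in\Z^3\setminus\{0\}$ and $\delta>0$. There are an adapted divergence-free field $w$ and an adapted symmetric matrix field $Z$ such that
\begin{equation}\label{osc}
\pa_tw+w+\dv\Big(\frac{(m+w)\otimes(m+w)-m\otimes m}\rho-a^2\zeta\otimes\zeta+Z\Big)=0
\end{equation}
and, for all $v$ and $t$,
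\[
\|Z\|_{L^\infty}+\|w\|_{H^{-1}}+\Big|\int\Big(\frac{|w|^2}\rho-a^2|\zeta|^2\Big)\Big|+\sum_i\Big|\int g_i\cdot w\Big|\le\delta .
\]
If $a$ vanishes for all $v$ in a fixed neighborhood of $t=0$, or of $t=T$, then $w$ vanishes at that time.
\end{lemma}
\begin{proof}
See Appendix \ref{app:osc}.
\end{proof}

\begin{proposition}\label{prop:ci}
Let $(\rho,m,R)$ be an adapted subsolution, let $\delta>0$, and let $I$ be $(0,T)$ or $[0,T)$. There is a causal continuous map $\tilde m:\mv\to L^2(Q)$, bounded in $L^\infty L^2$ and with values in $C_w([0,T];L^2)\cap C(I;L^2)$, with the following properties.
\begin{enumerate}
\item The triple $(\rho,\tilde m,0)$ satisfies \eqref{sub1}. It satisfies \eqref{sub2} for $t\in I$, with energy $\tilde k=\frac12\int|\tilde m|^2/\rho$.
\item $\tilde m(t)=m(t)$ for $t\in[0,T]\setminus I$.
\item For $t\in I$, each of $|\tilde k-k|$, $\|\tilde m-m\|_{H^{-1}}$ and $|\int\frac m\rho\cdot(\tilde m-m)|$ is at most $\delta$.
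\end{enumerate}
\end{proposition}

\begin{proof}
Let $I_n$ be compact intervals increasing to $I$. We construct adapted subsolutions $(\rho,m_n,R_n)$ with energies $k_n$, where $R_n=P_n+\sum_{l>n}R^l$ and $P_n$ is adapted and positive definite. For $n=0$ we take the given one, with $P_0=R^0$.

The range of $P_n$ is a compact set of positive definite matrices. By Nash's lemma \cite{Nash}, in the form \cite[Lemma 2.4]{DaS}, on such a set one has $P=\sum_i\Gamma_i(P)^2\zeta_i\otimes\zeta_i$ with finitely many $\zeta_i\in\Z^3\setminus\{0\}$ and smooth functions $\Gamma_i$. Choose a continuous $\chi:[0,T]\to[0,1)$, supported in a compact subset of $I$, such that $(1-\chi)|P_n|\le2^{-n}$ on $I_n$. Apply Lemma \ref{lem:osc} successively with $a_i=\sqrt\chi\,\Gamma_i(P_n)$ and $\zeta_i$, updating the momentum each time. Among the fields $g$ we include the current velocity and $m_0/\rho,\dots,m_n/\rho$. With the resulting $w_i,Z_i$, set
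\[
m_{n+1}=m_n+\sum_iw_i,\qquad P_{n+1}=(1-\chi)P_n+\sum_iZ_i+c(t)\Id+R^{n+1}.
\]
By \eqref{osc}, the equations \eqref{sub1} hold for any $c(t)$. For $c=0$, the two sides of \eqref{sub2} differ by an adapted function $\beta(t)$. The estimates of the lemma make $\beta$ as small as we wish, uniformly in $v$. We define $c$ by $\frac32c+3\int_0^tc=-\beta$. Then $c$ is adapted, $\|c\|_{L^\infty}\le C\|\beta\|_{L^\infty}$, and \eqref{sub2} holds.

The matrix $(1-\chi)P_n$ is uniformly positive definite. If the tolerances in the lemma are small enough, $P_{n+1}$ is therefore positive definite, and for all $v$, $t$ and $i\le n$,
\begin{equation}\label{it}
|k_{n+1}-k_n|+\|m_{n+1}-m_n\|_{H^{-1}}+\Big|\int\frac{m_i}\rho\cdot(m_{n+1}-m_n)\Big|\le\delta2^{-n-1}.
\end{equation}
We may also assume $\|R_{n+1}(t)\|_{L^1}\le2^{1-n}+\sum_{l>n}\sup_{v,t}\|R^l\|_{L^1}$ for $t\in I_n$.

By \eqref{it}, $k_n$ converges uniformly. Hence $m_n$ is bounded in $L^\infty L^2$, and it converges in $C([0,T];H^{-1})$ to some $\tilde m$, uniformly in $v$. For $n'>n$,
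\[
\int\frac{|m_{n'}-m_n|^2}\rho=2(k_{n'}-k_n)+\int\operatorname{tr}(R_n-R_{n'})-2\int\frac{m_n}\rho\cdot(m_{n'}-m_n)\le4\delta2^{-n}+\int\operatorname{tr}R_n .
\]
Thus $m_n\to\tilde m$ in $C(I';L^2)$ and $R_n\to0$ in $C(I';L^1)$ for every compact $I'\subset I$, uniformly in $v$. In particular $m_n\to\tilde m$ in $L^2(Q)$ uniformly in $v$. All the assertions follow by passing to the limit.
\end{proof}

\subsection{Coupling with the Navier--Stokes equations}
We use the existence and compactness theory of Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, see also \cite[Chapter 7]{NS}, in the following form.

\begin{proposition}\label{prop:LF}
Assume \eqref{H2}. Let $a\in L^\infty(Q)$ with $\inf a>0$, and let $g\in L^2(Q)$.

(i) The equations $\eqref{sys}_3$--$\eqref{sys}_4$ with right-hand side $g-av$ have a renormalized weak solution $(q,v)$ with data $(q_0,j_0)$. It has the regularity in Definition \ref{def:weak} and satisfies \eqref{EF} with $(a,g)$ in place of $(\rho,m)$.

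(ii) Let $a_n\to a$ in $L^\infty(Q)$ and $g_n\to g$ in $L^2(Q)$, and let $(q_n,v_n)$ be such solutions for $(a_n,g_n)$. Then a subsequence converges, with $v_n\rightharpoonup v$ in $L^2H^1$, to such a solution for $(a,g)$.
\end{proposition}

In those references the force is prescribed. The friction $-av$ does not affect the proofs, and it is included in the same way in \cite{MV}. It is linear and dissipative, so it is treated together with the viscosity in the Galerkin scheme. The pressure estimate and the effective viscous flux identity use only a bound on the force in $L^2(Q)$. The term $\iint a|v|^2$ in the energy inequality is weakly lower semicontinuous.

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Apply Proposition \ref{prop:sub} and then Proposition \ref{prop:ci}, with $I=(0,T)$ for (i) and $I=[0,T)$ for (ii). For $n\in\mathbb N$ let $h=T/n$. We construct $v_n\in\mv$ which solves the fluid equations with coefficients
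\begin{equation}\label{delay}
(a_n,g_n)(t)=(\rho_0,0)\quad\text{for }t\le h,\qquad(a_n,g_n)(t)=(\rho,\tilde m)[v_n](t-h)\quad\text{for }t>h .
\end{equation}

Suppose that the solution is known on $[0,ih]$, and that its velocity, extended by zero, is an element $\bar v$ of $\mv$. By causality, $\bar v$ determines the coefficients \eqref{delay} on $[0,(i+1)h]$. Proposition \ref{prop:LF}(i) then continues the solution to $(i+1)h$. To check that it stays in $\mv$, we use
\[
(g_n-a_nv_n)\cdot v_n\le\frac{|g_n|^2}{a_n}-g_n\cdot v_n\ \text{ on }[0,ih],\qquad(g_n-a_nv_n)\cdot v_n\le\frac{|g_n|^2}{4a_n}\ \text{ on }[ih,(i+1)h].
\]
The set $\tilde m[\mv]$ is bounded in $L^\infty L^2$ and compact in $L^2(Q)$, so time translations are uniformly continuous on it. For $t\le(i+1)h$ and $t'=\min\{t,ih\}$, we deduce from \eqref{EF} and \eqref{sub2} that
\[
F(t)+\int_0^tD_v\le F_0+\int_0^{t'}\Big(2\tilde k[\bar v]-\int\tilde m[\bar v]\cdot\bar v\Big)+o(1)\le F_0+K_*+o(1).
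\]
Here $o(1)\to0$ as $n\to\infty$, uniformly in $i$ and $\bar v$. For large $n$, \eqref{r0} closes the induction.

Along a subsequence, $v_n\to v$ in $\mv$. Then $a_n\to\rho[v]$ uniformly and $g_n\to\tilde m[v]$ in $L^2(Q)$. By Proposition \ref{prop:LF}(ii), the limit is a weak solution of \eqref{sys} with $\rho=\rho[v]$ and $u=\tilde m[v]/\rho$. It satisfies \eqref{EK}.

The field $\tilde m(T)=m(T)$ is continuous. If $\delta$ in Proposition \ref{prop:ci} is small, then
\[
K(T-)\ge k(T)-\delta\ge K(T)+\tfrac12\int\operatorname{tr}R^0(T)-\delta>K(T).
\]
In case (i) we have $\tilde m(0)=\rho_0u_0$. In case (ii) put $\tilde u_0=\tilde m(0)/\rho_0$. By \eqref{sub2} its energy is $K_*$, and
\[
\int\rho_0|\tilde u_0-u_0|^2=2K_*-2K_0-2\int u_0\cdot(\tilde m-m)(0)\le2(K_*-K_0)+2\delta .
\]
It remains to take $2\delta\le K_*-K_0$.
\end{proof}

\begin{remark}\label{rmk:comp}
The proof applies to any $\psi_i,s_i$ with $K_*>K_0+4HT$. By Proposition \ref{prop:ci}(3), the right-hand side of \eqref{comp} changes arbitrarily little when $(m,k)$ is replaced by $(\tilde m,\tilde k)$. Thus, given $\delta>0$, the solution in Theorem \ref{thm:loc}(i) can be chosen so that
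\begin{equation}\label{comp2}
\sum_i\int_{\T^3\times\R^3} d_b(z,s_i)f^i_0(z)\,dz\le2\int_0^T\!\!\int\rho|u-v|^2+2\delta
\end{equation}
for some $\eta,\vartheta<\delta$ and some $b$ satisfying \eqref{bprop}.
\end{remark}

\section{Estimates for the large time behavior}\label{sec:large}
We first show that a particle subject to noise cannot keep a velocity different from that of the fluid without causing dissipation. The estimate holds for each starting point, so it does not involve the particle density.

\begin{lemma}\label{lem:gir}
Let $s>0$, $W\in\R^3$ and $z=(x,\xi)$. If $d:=d_b(z,s)\le s^2/4$, then
\[
T|\xi-W|^2\le C\Big(d+s^2T^2+(1+s^{-1}T^{-3/2})\|b-W\|_{L^2H^1}^2\Big)
\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $\mathbb P$ be the law of \eqref{sde} on path space, and let $\mathbb Q$ be the law of $dX=V\,dt$, $dV=s\,dB$, also started at $z$. The integral $\int_0^T|b(t,X)-V|^2dt$ is finite on every continuous path. By Girsanov's theorem \cite[Chapter 7]{LS}, the two laws are equivalent, and the relative entropy of $\mathbb P$ with respect to $\mathbb Q$ is $d/(2s^2)\le1/8$. Pinsker's inequality gives $|\mathbb P(A)-\mathbb Q(A)|\le1/4$ for every event $A$.

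Under $\mathbb Q$, the position $X(t)$ is a periodized Gaussian with variance $s^2t^3/3$. Its density $p_t$ satisfies $\|p_t\|_{L^{3/2}}\le\|p_t\|_{L^\infty}^{1/3}\le C(1+s^{-1}t^{-3/2})$. Since $H^1\subset L^6$, the random variable
\[
Y:=\int_{T/2}^T\big(|b(t,X)-W|^2+|V-\xi|^2\big)\,dt
\]
satisfies
\[
\mathbb E_{\mathbb Q}Y\le\bar Y:=C\big(s^2T^2+(1+s^{-1}T^{-3/2})\|b-W\|^2_{L^2H^1}\big).
\]
Hence $\mathbb Q(Y\le4\bar Y)\ge3/4$, and so $\mathbb P(Y\le4\bar Y)\ge1/2$. Also $\int_0^T|b(t,X)-V|^2dt\le4d$ with $\mathbb P$-probability at least $3/4$. Some path has both properties. On that path we write $\xi-W=(\xi-V)+(V-b)+(b-W)$ and take the norm in $L^2(T/2,T)$.
\end{proof}

\begin{proposition}\label{prop:diss}
Assume \eqref{H1}--\eqref{H2} and $E_0\le\bar E$, and let $0<\tau\le1$. There is a weak solution on $[0,\tau]$, with $u(\tau)$ continuous, such that
\begin{align}
E(t)+\int_0^tD&\le E_0+C\tau^6\qquad\text{for }0\le t\le\tau,\label{cost}\\
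\tau^5\int\rho_0|u_0-j_c(0)|^2&\le C\int_0^\tau D+C\tau^6.\label{gain}
\end{align}
The constant $C$ depends only on $\bar E,\rho_c,\gamma,\mu,\lambda$.
\end{proposition}
\begin{proof}
Choose the $\psi_i$ so that $u_0$ oscillates by at most $1$ on each support, and put
\[
s_i^2:=\tau^5\Big(1+\max_{\operatorname{supp}\psi_i}|u_0|^2\Big).
\]
Then $H\le C\tau^5$. Take the solution of Remark \ref{rmk:comp} with $T=\tau$ and $K_*=K_0+4H\tau+\tau^6$. Adding \eqref{EF} and \eqref{EK}, and using $K(\tau)<K(\tau-)$, we obtain \eqref{cost}.

Let $W=j_c(0)$, so that $|W|^2\le2\bar E$. By \eqref{f0}, we may choose $\delta\le\tau^6$ so small that $|\xi-u_0(x)|\le1$ on the support of each $f_0^i$ and
\[
\int\rho_0|u_0-W|^2\le\sum_i\int_{\T^3\times\R^3}|\xi-W|^2f_0^i\,dz+\tau .
\]
Since $j_c'=\int\rho(u-v)$, we have $|j_c(t)-W|^2\le\rho_c\int_0^\tau D$. Together with \eqref{poin} and \eqref{bprop}, this gives $\|b-W\|^2_{L^2H^1}\le C\int_0^\tau D$. We claim that on the support of $f_0^i$,
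\[
\tau^5|\xi-W|^2\le C\Big(d_b(z,s_i)+\tau^6s_i^2+\int_0^\tau D\Big).
\]
If $d_b(z,s_i)>s_i^2/4$, this holds because $\tau^5|\xi-W|^2\le Cs_i^2$. Otherwise it follows from Lemma \ref{lem:gir} multiplied by $\tau^4$, because $s_i^{-1}\tau^{-3/2}\le\tau^{-4}$. We integrate the claim against $f_0^i$, sum over $i$, and use \eqref{comp2} to obtain \eqref{gain}.
\end{proof}

We turn to the fluctuation of the fluid,
\[
\tilde F:=F-\frac12|j_c|^2=\int\Big(\frac{|j-qj_c|^2}{2q}+\frac{q^\gamma-1}{\gamma-1}\Big).
\]
We use the classical pressure estimate \cite{Lions,FP}, taking care that the drag is small only in $L^1(\T^3)$.

\begin{lemma}\label{lem:fluid}
If a global weak solution satisfies $\sup_tE+\int_0^\infty D<\infty$, then $\tilde F(t)\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $\Theta(q)=(1+q)^\theta$ with $\theta=\min\{\frac12,\frac{2\gamma-3}6\}$. Put $\sigma=\frac{6\gamma}{2\gamma-3}>3$ and $r=\frac{2\gamma}{\gamma-1}$, so that $\frac1r=\frac16+\frac1\sigma$. Let $\mb=\nabla\Delta^{-1}$ and $\varphi=\mb[\Theta(q)]$. Uniformly in time, $\Theta(q)$ and $\nabla\varphi$ are bounded in $L^\sigma$, $\varphi$ is bounded in $L^\infty$, and $j$ is bounded in $L^{r'}$. With $\tilde v=v-j_c$, the renormalized equation gives
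\[
\pa_t\varphi+v\cdot\nabla\varphi=\tilde v\cdot\nabla\varphi-\mb[\dv(\Theta\tilde v)]-\mb[(q\Theta'-\Theta)\dv v].
\]
By \eqref{poin} and the Sobolev inequality, the right-hand side is bounded in $L^r$ by $C\sqrt D$. Moreover $\|\rho(u-v)\|_{L^1}\le\sqrt{\rho_cD}$. We test $\eqref{sys}_4$ with $\varphi$, which is justified by the usual regularization \cite{FNP,NS}, and find
\begin{equation}\label{press}
\int_{t_1}^{t_2}\mathcal P\,dt\le C+C\int_{t_1}^{t_2}\sqrt D\,dt,\qquad \mathcal P:=\int q^\gamma\big(\Theta(q)-\langle\Theta(q)\rangle\big),
\end{equation}
with $C$ independent of $t_1$ and $t_2$.

By concavity, $\langle\Theta(q)\rangle=\Theta(\kappa)$ for some $\kappa=\kappa(t)\in[0,1]$. Thus
\[
\mathcal P=\int(q^\gamma-\kappa^\gamma)(\Theta(q)-\Theta(\kappa))\ge0,
\]
and $\|q-\kappa\|^\gamma_{L^\gamma}\le\delta+C_\delta\mathcal P$ for every $\delta>0$. Also $|1-\kappa|\le\|q-\kappa\|_{L^1}$ and $\int q|\tilde v|^2\le\|q\|_{L^{3/2}}\|\tilde v\|^2_{L^6}\le CD$. Hence $\tilde F\le\omega(\mathcal P+D)$ for a.e.\ $t$, where $\omega$ is nondecreasing and $\omega(0+)=0$.

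On the other hand, \eqref{EF} and $j_c'=\int\rho(u-v)$ give, for a.e.\ $s$ and all $t\ge s$,
\[
\tilde F(t)\le\tilde F(s)+\int_s^t\!\!\int\rho(u-v)\cdot(u-j_c)\le\tilde F(s)+C\int_s^t\sqrt D .
\]
Fix $\ell>0$. For large $t$, \eqref{press} allows us to choose such an $s\in(t-\ell,t)$ with $(\mathcal P+D)(s)\le2C/\ell$. Therefore $\limsup_{t\to\infty}\tilde F(t)\le\omega(2C/\ell)$. Now let $\ell\to\infty$.
\end{proof}

\section{Global existence of the weak solutions}\label{sec:glob}
Weak solutions on adjacent time intervals can be joined when their states agree at the common endpoint. The inequality \eqref{EF} is preserved, since on each interval it holds from the initial time and up to the final time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Apply Theorem \ref{thm:loc}(i) on $[0,1]$ with $K_*=K_0+\e$. Suppose that the solution is known on $[0,n]$. Its state at time $n$ satisfies \eqref{H1}--\eqref{H2}, and $K(n)<K(n-)$. We continue it to $[n,n+1]$ with any $K_*\in(K(n),K(n-)]$. By \eqref{EK}, the function
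\[
t\mapsto K(t)+\int_0^t\!\!\int\rho(u-v)\cdot u
\]
is nonincreasing off the integers and is at most $K_0+\e$. At a positive integer it is smaller than its left limit. Adding \eqref{EF} gives \eqref{EI} and \eqref{EI2}. Different choices of $K_*$ at time $1$ give different solutions.

(ii) We may assume $\e\le1$. Let $C$ be the constant of Proposition \ref{prop:diss} for $\bar E=E_0+1$. Put $\tau_n=(n+n_0)^{-1/5}$ for $n\ge0$, with $n_0\ge1$ so large that
\[
C\sum_n\tau_n^6\le\e .
\]
Note that $\sum_n\tau_n^5=\infty$ and $t_n:=\sum_{i<n}\tau_i\to\infty$. We apply Proposition \ref{prop:diss} successively on $[t_n,t_{n+1}]$. By \eqref{cost} the energy stays below $\bar E$, and we obtain a global weak solution satisfying \eqref{EI}. Summing \eqref{gain} gives
\[
\sum_n\tau_n^5\Big(\int\rho|u-j_c|^2\Big)(t_n)<\infty,\qquad\text{hence}\qquad\liminf_{n\to\infty}\Big(\int\rho|u-j_c|^2\Big)(t_n)=0 .
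\]
The vector $U$ minimizes $W\mapsto\int\rho|u-W|^2+\int|j-qW|^2/q$, so $\ml\le\frac12\int\rho|u-j_c|^2+\tilde F$. Lemma \ref{lem:fluid} then gives $\liminf_n\ml(t_n)=0$. Finally, $\ml-E$ is constant, so \eqref{cost} implies
\[
\ml(t)\le\ml(t_n)+C\sum_{i\ge n}\tau_i^6\qquad\text{for all }t\ge t_n .
\]
Thus $\ml(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Take $T=1$, let $u_0$ range over $C(\T^3;\R^3)$, and let $K_*\downarrow K_0$. The velocities $\tilde u_0$ of Theorem \ref{thm:loc}(ii) then form a dense subset of $L^2$. For such a datum the initial particle energy equals $K_*$, so the solution on $[0,1]$ satisfies \eqref{EI} with $\e=0$. Continuing it as in part (i) above proves the first assertion. Moreover,
\[
E(1)+\int_0^1D\le E(0)-\e',\qquad\e':=K(1-)-K(1)>0 .
\]
Theorem \ref{thm:main}(ii), applied from time $1$ with $\e'$ in place of $\e$, proves the second.
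\end{proof}

\appendix
\section{Construction of the subsolutions}\label{app:sub}
Here we prove Proposition \ref{prop:sub}. We need a way to make a stress nonnegative without changing its divergence. For a continuous symmetric matrix field $A$ on $\T^3$, let
\[
A^\sharp:=\operatorname{diag}\Big(\max_{x_1}|A|,\ \max_{x_2}|A|,\ \max_{x_3}|A|\Big).
\]
The $i$-th entry does not depend on $x_i$, so $\dv A^\sharp=0$. Also $A+A^\sharp\ge0$, and $A^\sharp$ is adapted if $A$ is. The fundamental theorem of calculus, applied to $|A|^p$ along coordinate lines, gives
\begin{equation}\label{sharp}
\|A^\sharp\|_{L^1}\le C\|A\|_{L^p}^{1-1/p}\|A\|_{W^{1,p}}^{1/p},\qquad1\le p<\infty .
\end{equation}

From now on $p=11/2$. Let $\kappa:=K_*-K_0-4HT>0$ and fix $\vartheta<\delta$ with $\rho_c\vartheta^2\le\kappa$. Three further small parameters will be chosen, in the order $\eta,\nu,h$, with $\eta\le\frac12\min\rho_0$. The constants $C$ do not depend on them or on $v\in\mv$. The constants $C_\nu$ may depend on $\nu$.

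\medskip
\noindent$\bullet$ Step 1 (Filtering the fluid velocity). Let
\[
\pa_ty+\nu(-\Delta)^{4/5}y=v,\qquad y(0)=0,\qquad e:=\nu(-\Delta)^{4/5}y .
\]
On the Fourier mode $n\in\Z^3$, $\hat e$ is the convolution in time of $\hat v$ with $\alpha\exp(-\alpha t)$, where $\alpha=\nu|2\pi n|^{8/5}$. So $\|\hat e\|_{L^2_t}\le\|\hat v\|_{L^2_t}$ and $\|\hat e\|_{L^\infty_t}\le\sqrt\alpha\|\hat v\|_{L^2_t}$. Therefore $\langle e\rangle=0$ and
\begin{equation}\label{eest}
\|\nabla e\|_{L^2(Q)}\le\|\nabla v\|_{L^2(Q)},\qquad\|e\|_{L^\infty H^{1/5}}\le C\sqrt\nu .
\end{equation}
It follows that $y$ is bounded by $C_\nu$ in $L^\infty H^{9/5}\cap L^2H^{13/5}$. In particular,
\begin{equation}\label{yest}
\|y\|_{L^\infty(Q)}+\|\nabla y\|_{L^2L^\infty}\le C_\nu .
\end{equation}
Let $J_h$ be a standard mollification in $x$ at scale $h$, and put
\[
Y:=J_hy,\qquad b:=\pa_tY=J_h(v-e).
\]
Then \eqref{bprop} holds. The map $v\mapsto Y$ is linear, causal and bounded into $H^1(0,T;H^n)$ for every $n$. Hence $Y$, its $x$-derivatives and $J_he$ are adapted.

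\medskip
\noindent$\bullet$ Step 2 (The kinetic population). Let $f^i(t)$ be the density obtained by evolving $f_0^i$ under \eqref{sde} with $s=s_i$, and let $f=\sum_if^i$. Put
\[
(\rho_f,m_f,\Pi):=\int_{\R^3}(1,\xi,\xi\otimes\xi)f\,d\xi,\qquad M_n:=\int_{\T^3\times\R^3}|\xi|^nf\,dz .
\]
At $t=0$ we have $\rho_f=\rho_0-\eta$ and $m_f=\rho_0u_0$. It\^o's formula gives
\begin{equation}\label{mom}
\pa_t\rho_f+\dv m_f=0,\qquad\pa_tm_f+\dv\Pi=\rho_fb-m_f,\qquad\tfrac12M_2'+M_2\le\int m_f\cdot b+H .
\end{equation}

For a fixed Brownian path, the flow $\Phi_t$ of \eqref{sde} is a diffeomorphism with Jacobian $\exp(-3t)$. Thus
\begin{equation}\label{rep}
f^i(t)=\exp(3t)\,\mathbb E\big[f_0^i\circ\Phi_t^{-1}\big],
\end{equation}
and $f\le C$. The usual interpolation of moments then gives $\|\rho_f\|_{L^2}\le CM_3^{1/2}$ and $\|\operatorname{tr}\Pi\|_{L^{6/5}}\le CM_3^{5/6}$. As in \cite{Ham},
\[
M_3'\le3\int|b|\operatorname{tr}\Pi+CM_1\le C(1+\|b\|_{L^6})(1+M_3).
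\]
By \eqref{bprop} and Gronwall's inequality,
\begin{equation}\label{L2}
\sup_t\big(M_2+M_3+\|\rho_f\|_{L^2}\big)\le C .
\end{equation}

We next bound $\rho_f$ pointwise, independently of $h$. The variable $P:=V-Y(t,X)-s_iB$ satisfies
\begin{equation}\label{ode}
X'=V,\qquad P'=-V-(V\cdot\nabla)Y(t,X),\qquad V=P+Y(t,X)+s_iB .
\end{equation}
By \eqref{yest} and Gronwall's inequality, trajectories starting in the support of $f_0^i$ satisfy $|V|\le C_\nu(1+B^*)$, where $B^*=\sup_{t\le1}|B(t)|$. So the function under the expectation in \eqref{rep} is bounded by $C$ and vanishes for $|\xi|>C_\nu(1+B^*)$. Since $B^*$ has all moments,
\begin{equation}\label{Linf}
\|\rho_f\|_{L^\infty(Q)}\le C_\nu .
\end{equation}
By \eqref{ode}, $\Phi_t^{-1}(z)$ is causal and continuous in $(v,t,z)$. Dominated convergence shows that $\rho_f$, $m_f$ and $\Pi$ are adapted.

The drag missing from \eqref{mom} is
\begin{equation}\label{split}
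\rho_f(v-b)=G_0+\dv A,\qquad G_0:=\rho_f(v-J_hv)+\langle\rho_fJ_he\rangle,\qquad A:=\mr(\rho_fJ_he).
\end{equation}
The field $A$ is adapted. Since $H^{1/5}\subset L^{30/13}$, \eqref{eest} and \eqref{L2} give
\[
\|\rho_fJ_he\|_{L^\infty L^{15/14}}\le C\sqrt\nu,\qquad\|\sqrt{\rho_f}\,J_he\|_{L^2(Q)}\le C\|e\|_{L^2L^4}\le C\nu^{1/8}.
\]
Moreover $\|v-J_hv\|_{L^2L^p}\le Ch^{1/22}$, because $H^{21/22}\subset L^p$. In view of \eqref{Linf}, for given $\eta$ we can choose $\nu$ and then $h$ such that
\begin{equation}\label{small}
\|G_0\|_{L^2L^p}+\|A\|_{L^\infty W^{1,1}}+\|\sqrt{\rho_f}\,(v-b)\|_{L^2(Q)}\le\eta\qquad\text{for all }v\in\mv .
\end{equation}

\medskip
\noindent$\bullet$ Step 3 (The background population). Let $\Delta_l$, $l\ge1$, be smooth Littlewood--Paley projections to frequencies of size $2^l$, with $\sum_l\Delta_lG=G-\langle G\rangle$. Let $\omega_l=\Omega2^{8l/5}$, where $\Omega\ge1$ is fixed below. For $G\in L^2L^p$, with norm $\|G\|$, define
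\[
g_0'+g_0=\langle G\rangle,\qquad\pa_tg_l+(1+\omega_l)g_l=\Delta_lG\quad(l\ge1),\qquad g_l(0)=0\quad(l\ge0),
\]
and put $A_l:=\omega_l\mr g_l$ for $l\ge1$. Young's inequality gives $\|g_l\|_{L^\infty L^p}\le C\omega_l^{-1/2}\|G\|$ and $\|g_l\|_{L^2L^p}\le C\omega_l^{-1}\|G\|$. We combine these with Bernstein's inequalities and \eqref{sharp}. The resulting exponents are
\[
\tfrac3p-\tfrac45=-\tfrac{14}{55},\qquad1+\tfrac3p-\tfrac85=-\tfrac3{55},\qquad\tfrac45-1+\tfrac1p=-\tfrac1{55}.
\]
Thus, with absolute constants,
\begin{equation}\label{LP}
\begin{gathered}
\|g_l\|_{L^\infty(Q)}\le C2^{-14l/55}\|G\|,\qquad\|\dv g_l\|_{L^1L^\infty}\le C\Omega^{-1}2^{-3l/55}\|G\|,\\
\|A_l\|_{L^\infty L^1}+\|A_l^\sharp\|_{L^\infty L^1}\le C\Omega^{1/2}2^{-l/55}\|G\| .
\end{gathered}
\end{equation}
In particular, $\mathcal TG:=-\sum_l\int_0^t\dv g_l$ satisfies $\|\mathcal TG\|_{L^\infty(Q)}\le C_0\Omega^{-1}\|G\|$ with an absolute constant $C_0$.

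Let $r_1=\sup_{v\in\mv}\|v\|_{L^2L^p}$, and fix $\Omega\ge2C_0(2r_1+1)$. By \eqref{small}, the map
\[
\sigma\mapsto\mathcal T\big((\eta+\sigma)v+G_0\big)
\]
sends the ball of radius $\eta/2$ in $C(Q)$ into itself and has Lipschitz constant at most $1/4$. Let $\sigma$ be its fixed point. Put $\rho_b:=\eta+\sigma$ and $G:=\rho_bv+G_0$, and let $m_b:=\sum_{l\ge0}g_l$ for this $G$. Then $\|G\|\le C\eta$ and
\begin{equation}\label{bg}
\pa_t\rho_b+\dv m_b=0,\qquad\pa_tm_b+\dv\sum_{l\ge1}A_l=\rho_bv-m_b+G_0,\qquad\rho_b\ge\frac\eta2,\qquad|m_b|\le C\eta .
\end{equation}
At $t=0$ we have $(\rho_b,m_b)=(\eta,0)$.

These fields are adapted. Indeed, if $\sigma$ is adapted, then $v\mapsto(\eta+\sigma)v+G_0$ is causal and continuous into $L^2L^p$ with its weak topology. Each $g_l$ has finitely many Fourier modes, which solve linear ODEs, so $g_l$ and $A_l$ are adapted. The series for $\mathcal T$ and $m_b$ converge uniformly by \eqref{LP}, and so do the Picard iterates starting from $\sigma=0$.

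\medskip
\noindent$\bullet$ Step 4 (The subsolution). Set $\rho=\rho_f+\rho_b$, $m=m_f+m_b$, and
\[
R^0:=\Pi-\frac{m\otimes m}\rho+A+A^\sharp+c(t)\Id,\qquad R^l:=A_l+A_l^\sharp\quad(l\ge1).
\]
The initial conditions hold. By \eqref{mom}, \eqref{split} and \eqref{bg}, the equations \eqref{sub1} hold for any $c(t)$. By \eqref{LP}, the $R^l$ with $l\ge1$ have the required summability.

Let $k$ be the adapted solution of
\[
k'+2k=\int m\cdot v,\qquad k(0)=K_*,
\]
and define the adapted function $c$ by
\[
3c:=2k-M_2-\int\operatorname{tr}\Big(A+A^\sharp+\sum_{l\ge1}R^l\Big).
\]
Then \eqref{sub2} holds. By \eqref{sharp}, \eqref{small} and \eqref{LP}, the last integral is at most $C\eta$.

It remains to prove that $R^0$ is positive definite and that \eqref{comp} holds. By \eqref{L2}, \eqref{small} and \eqref{bg},
\[
\|m\cdot v-m_f\cdot b\|_{L^1(Q)}\le\sup_tM_2^{1/2}\,\|\sqrt{\rho_f}\,(v-b)\|_{L^2(Q)}+\|m_b\cdot v\|_{L^1(Q)}\le C\eta .
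\]
Also $\frac12M_2(0)\le K_0+\frac\kappa2+C\eta$. We subtract the last relation in \eqref{mom} from the equation for $k$, and use $\frac12(\exp(2t)-1)\le4t$ for $t\le1$. This gives
\[
k-\tfrac12M_2\ge\exp(-2t)\big(K_*-\tfrac12M_2(0)-4HT\big)-C\eta\ge\frac\kappa{16}-C\eta .
\]
Hence $c\ge\kappa/24-C\eta$. The Cauchy--Schwarz inequality gives
\[
\frac{m\otimes m}\rho\le\Pi+\frac{m_b\otimes m_b}{\rho_b}\le\Pi+C\eta\,\Id .
\]
So $R^0\ge(\kappa/24-C\eta)\Id$. For small $\eta$, this is positive definite and $2k\ge M_2$.

Finally, by \eqref{small}, the left-hand side of \eqref{comp} is
\[
\int_0^T\!\!\int_{\T^3\times\R^3}|\xi-b|^2f\,dz\,dt\le2\int_0^T\Big(M_2-2\int m_f\cdot v+\int\rho_f|v|^2\Big)dt+2\eta^2 .
\]
Since $M_2\le2k$, $\rho_f\le\rho$ and $|m-m_f|\le C\eta$, we obtain \eqref{comp} for small $\eta$. \qed

\section{Construction of the oscillations}\label{app:osc}
Here we prove Lemma \ref{lem:osc}. As in \cite{Nash}, we use oscillations in a single direction. As in \cite{DS2}, their phases are transported by locally constant velocities. All estimates are uniform on $\mv\times Q$.

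Let $u=m/\rho$, whose range is compact. For $\kappa>0$, choose points $u_1,\dots,u_M\in\R^3$ and continuous functions $\chi_l$ supported in $\{|\,\cdot-u_l|\le\kappa\}$, such that $\sum_l\chi_l^2=1$ on this range and at most eight of them are nonzero at any point. Put $\alpha_l=\sqrt{2\rho}\,a\chi_l(u)$. Then
\[
\sum_l\alpha_l^2=2\rho a^2,\qquad\sum_l|\alpha_l|\le C,\qquad\sum_l|u-u_l||\alpha_l|\le C\kappa,
\]
with $C$ independent of $\kappa$.

Extend $\alpha_l$ and $1/\rho$ to $t<0$ by their initial values, and mollify them in $(t,x)$ with a kernel that uses only past times. We obtain smooth functions $a_l$ and $\varpi$, all of whose derivatives are adapted. By equicontinuity, a small enough mollification scale gives
\begin{equation}\label{moll}
\sum_l|a_l|\le C,\qquad\Big|\varpi-\frac1\rho\Big|+\Big|\frac\varpi2\sum_la_l^2-a^2\Big|+\sum_l|u-u_l||a_l|\le C\kappa .
\end{equation}
It also ensures that $a_l$ vanishes at $t=0$, or at $t=T$, if $a$ vanishes near that time.

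Choose $\zeta'\in\Z^3\setminus\{0\}$ orthogonal to $\zeta$, and let $\zeta''=\zeta\times\zeta'/|\zeta'|^2$, so that $\zeta'\times\zeta''=\zeta$. For a large integer $\Lambda$, put
\[
\theta_l=2\pi\Lambda l\,\zeta'\cdot(x-u_lt),\qquad w_l=\frac{\nabla\times(a_l\sin\theta_l\,\zeta'')}{2\pi\Lambda l}=a_l\cos\theta_l\,\zeta+O(\Lambda^{-1}),\qquad w=\sum_lw_l .
\]
Each $w_l$ is adapted and divergence-free. Define
\[
O_1:=\varpi\Big(\sum_la_l\cos\theta_l\Big)^2-\frac\varpi2\sum_la_l^2,\qquad O_2:=\dv(O_1\,\zeta\otimes\zeta)+\sum_l(\pa_t+u_l\cdot\nabla+1)w_l .
\]
The function $O_1$ contains only the phases $\theta_l+\theta_{l'}$ and, for $l\ne l'$, $\theta_l-\theta_{l'}$. All of them have spatial frequency at least $\Lambda$. Since $\zeta\cdot\nabla\theta_l=0$ and $(\pa_t+u_l\cdot\nabla)\theta_l=0$, differentiation produces no factor $\Lambda$ in $O_2$.

Thus $w$, $O_1$ and $O_2$ are finite sums of rapid oscillations whose amplitudes are bounded in $C^1$ independently of $\Lambda$. They are bounded in $L^\infty$ and tend to zero in $H^{-1}$ as $\Lambda\to\infty$. Since $\mr:L^4\to C(\T^3)$ is compact, $\mr O_2\to0$ uniformly. Note also that $\langle O_2\rangle=0$.

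Now set
\[
Z:=-\sum_l\big((u-u_l)\otimes w_l+w_l\otimes(u-u_l)\big)-\Big(\frac{w\otimes w}\rho-(a^2+O_1)\,\zeta\otimes\zeta\Big)-\mr O_2 .
\]
This field is adapted and symmetric. Since $\dv(u_l\otimes w_l+w_l\otimes u_l)=u_l\cdot\nabla w_l$, the left-hand side of \eqref{osc} equals $O_2-\dv\mr O_2=0$.

By \eqref{moll}, the first two terms of $Z$ are bounded by $C\kappa+O(\Lambda^{-1})$. Taking the trace of the second one and using $\int O_1\to0$, we also find
\[
\Big|\int\Big(\frac{|w|^2}\rho-a^2|\zeta|^2\Big)\Big|\le C\kappa+o(1)\qquad\text{as }\Lambda\to\infty .
\]
Finally, $\int g_i\cdot w\to0$ uniformly, because the $g_i$ are bounded and equicontinuous. We choose first $\kappa$ small and then $\Lambda$ large. \qed

\begin{thebibliography}{99}
\bibitem{BEH} A. Baradat, L. Ertzbischoff and D. Han-Kwan, Multiphasic formulation of Vlasov equations and applications, arXiv:2609.12659.
\bibitem{BDGM} L. Boudin, L. Desvillettes, C. Grandmont and A. Moussa, Global existence of solutions for the coupled Vlasov and Navier--Stokes equations, Differential Integral Equations 22 (2009).
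\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, On solvability and ill-posedness of the compressible Euler system subject to stochastic forces, Anal. PDE 13 (2020).
\bibitem{CFGS} J. A. Carrillo, E. Feireisl, P. Gwiazda and A. \'Swierczewska-Gwiazda, Weak solutions for Euler systems with non-local interactions, J. Lond. Math. Soc. 95 (2017).
\bibitem{CVY} R. M. Chen, A. F. Vasseur and C. Yu, Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics, Adv. Math. 393 (2021).
\bibitem{CJ} Y.-P. Choi and J. Jung, On the Cauchy problem for the pressureless Euler--Navier--Stokes system in the whole space, arXiv:2008.00467.
\bibitem{CK} Y.-P. Choi and B. Kwon, The Cauchy problem for the pressureless Euler/isentropic Navier--Stokes equations, J. Differential Equations 261 (2016); arXiv:1604.04886.
\bibitem{CS} Y.-P. Choi and R. Shvydkoy, Finite-energy weak solutions and relaxation for a compressible kinetic--fluid system with locally averaged Brinkman force, arXiv:2608.13777.
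\bibitem{Dan} R. Danchin, An elementary approach to the pressureless Euler--Navier--Stokes system, arXiv:2602.06821.
\bibitem{DaS} S. Daneri and L. Sz\'ekelyhidi Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 224 (2017).
\bibitem{DS1} C. De Lellis and L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 195 (2010).
\bibitem{DS2} C. De Lellis and L. Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, Invent. Math. 193 (2013).
\bibitem{Fei} E. Feireisl, Weak solutions to problems involving inviscid fluids, arXiv:1503.04102.
\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001).
\bibitem{FP} E. Feireisl and H. Petzeltov\'a, Large-time behaviour of solutions to the Navier--Stokes equations of compressible flow, Arch. Ration. Mech. Anal. 150 (1999).
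\bibitem{Ham} K. Hamdache, Global existence and large time behaviour of solutions for the Vlasov--Stokes equations, Japan J. Indust. Appl. Math. 15 (1998).
\bibitem{HMM} D. Han-Kwan, A. Moussa and I. Moyano, Large time behavior of the Vlasov--Navier--Stokes system on the torus, Arch. Ration. Mech. Anal. 236 (2020).
\bibitem{HTZ} F. Huang, H. Tang and W. Zou, Global well-posedness and optimal time decay rates of solutions to the pressureless Euler--Navier--Stokes system, arXiv:2307.11581.
\bibitem{Lem} V. Lemari\'e, The pressureless Euler--Navier--Stokes system, arXiv:2505.17577.
\bibitem{LSZ} H.-L. Li, L.-Y. Shou and Y. Zhang, Large-friction and incompressible limits for pressureless Euler--Navier--Stokes flows, arXiv:2508.20730.
\bibitem{Li} X. Li, Sharp nonuniqueness for the Vlasov--Navier--Stokes system, arXiv:2611.18554.
\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.
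\bibitem{LS} R. S. Liptser and A. N. Shiryaev, Statistics of Random Processes I, 2nd ed., Springer, 2001.
\bibitem{MV} A. Mellet and A. Vasseur, Global weak solutions for a Vlasov--Fokker--Planck/Navier--Stokes system of equations, Math. Models Methods Appl. Sci. 17 (2007).
\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954).
\bibitem{NS} A. Novotn\'y and I. Stra\v skraba, Introduction to the Mathematical Theory of Compressible Flow, Oxford University Press, 2004.
\bibitem{SW} L. Sz\'ekelyhidi Jr. and E. Wiedemann, Young measures generated by ideal incompressible fluid flows, Arch. Ration. Mech. Anal. 206 (2012).
\bibitem{Wie} E. Wiedemann, Existence of weak solutions for the incompressible Euler equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).
\end{thebibliography}

\end{document}
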